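# The HOMFLYPT and Kauffman polynomials of virtual links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the HOMFLYPT polynomial and the two-variable Kauffman polynomial (in Dubrovnik form) extend to all virtual links, with their skein relations. We also find all such extensions: each skein module of virtual links is a polynomial algebra on the prime flat virtual links. The construction continues Henrich's degree one smoothing invariant to all orders. Using her gluing construction, we further show that every Vassiliev invariant of classical links extends to virtual links with the same degree, in Kauffman's sense.

## 1. Introduction

### Previous results

Kauffman [13] extended the Jones polynomial to virtual links. He extended the other quantum invariants only to *rotational* virtual links, for which the first virtual move is forbidden. Does the HOMFLYPT polynomial extend to ordinary virtual links so that its skein relation still holds? The best results known to me are the following.

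- Kauffman and Manturov [14] extended the $sl_3$ specialization.
- Sawollek's polynomial [21] satisfies a Conway-type relation, but vanishes on classical links.
- Turaev [22] computed a one-variable skein algebra of virtual knots over $\mathbb Q[z]$. His relation forgets the crossings between the two components of a smoothing.
- Przytycki [20] and Lieberum [15] computed skein modules of a fixed thickened surface. These results do not address stabilization of the surface.
- Morozov, Morozov and Morozov [18] proposed, on the evidence of examples, that a two-variable extension exists. Morozov, Morozov and Popolitov [19] found by computer, up to seven crossings, that it should contain many free parameters. They noted that no proof was available, and posed the problem of finding the general solution of the skein relation.

### New results

We treat two cases together. In case (H) diagrams are oriented, and in case (K) they are unoriented. "Crossing" means classical crossing. Let $O$ be the crossingless circle, $w(D)$ the sum of the signs of the self-crossings of the components of $D$, and $D^c$ the result of switching a crossing $c$. The empty diagram is allowed. Put
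$$t=(a-a^{-1})/z,\qquad \Lambda=\mathbb Z[a^{\pm1},z,t]\subset\mathbb Z[a^{\pm1},z^{\pm1}].$$

- In case (H), let $\delta=t$, and let $s_cD$ be $\operatorname{sign}(c)$ times the oriented smoothing at $c$.
- In case (K), let $\delta=t+1$, and let $s_cD$ be the $A$-smoothing minus the $B$-smoothing at $c$.

The skein module $\mathrm{Sk}$ is the $\Lambda$-module generated by virtual link diagrams, subject to:

1. $a^{-w(D)}D$ depends only on the virtual link represented by $D$;
2. $D-D^c=z\,s_cD$;
3. $D\sqcup O=\delta D$.

It is a commutative algebra under split union $\sqcup$.

A *flat link* is a virtual link modulo switching any crossings. It is *prime* if it is not empty, not $O$, and not a split union of two nonempty flat links. For each prime flat link $F$, choose any diagram $M_F$ of $F$ with the fewest possible crossings.

**Theorem A.** *In both cases, $x_F\mapsto M_F$ defines an isomorphism*
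$$\Lambda[\,x_F : F\text{ prime}\,]\;\cong\;\mathrm{Sk}.$$

So every diagram has a well-defined polynomial $H(D)\in\Lambda[x_F]$. The general solution of (1)–(3), in any $\Lambda$-module, is obtained by assigning arbitrary values to the monomials.

**Corollary.** *There is an invariant $P$ of nonempty oriented virtual links, with values in $\mathbb Z[a^{\pm1},z^{\pm1}]$, such that*
$$P(O)=1,\qquad aP(L_+)-a^{-1}P(L_-)=zP(L_0).$$
*It restricts to the HOMFLYPT polynomial on classical links. The Dubrovnik polynomial extends in the same way.*

The second theorem concerns Vassiliev invariants in Kauffman's sense: an invariant has degree at most $n$ if it vanishes on singular virtual links with more than $n$ double points.

**Theorem B.** *Every Vassiliev invariant of oriented classical links of degree at most $n$, with values in any abelian group, extends to a Vassiliev invariant of virtual links of degree at most $n$.*

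Two related questions are not settled here. The formula proposed in [19] is also invariant under an additional move, the Z-move, which we do not impose. The extension conjecture of Goussarov, Polyak and Viro [5] uses a more restrictive notion of finite type than Theorem B.

### The idea

Henrich [7] smooths or glues a crossing and records the *flat class* of the result, without trying to evaluate it. Her smoothing invariant is
$$\mathbf S(K)=\sum_c\operatorname{sign}(c)\big([K\text{ smoothed at }c]-[K\sqcup O]\big),$$
where brackets denote flat classes. She also shows that degree one invariants are recovered by summing their derivatives along crossing changes, with one constant for each flat class.

We read $[K]+\frac z2\mathbf S(K)$ as a solution of the HOMFLYPT relation modulo $z^2$, and we solve the relation order by order. At higher orders the derivative is no longer a flat invariant, so her summation formula does not apply. Its replacement is Theorem 4: every locally consistent derivative on virtual links can be integrated.

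Order-by-order integration in a fixed 3-manifold is due to Kalfagianni and Lin [10]; see also Kaiser [8]. The new difficulty is to integrate compatibly on all thickened surfaces at once.

## 2. Diagrams and surfaces

Surfaces are closed and oriented, and may be disconnected or empty. Homeomorphisms preserve orientation. An *essential curve* is a simple closed curve that bounds no disc.

We use the standard description of virtual links [1, 11]. An *abstract diagram* is a link diagram on a surface, up to homeomorphism of its regular neighbourhood. Virtual links are abstract diagrams modulo Reidemeister moves, each performed on some surface. Capping the boundary of the neighbourhood with discs gives a surface $\Sigma(D)$. The diagram is *classical* if $\Sigma(D)$ is a union of spheres.

Let $\kappa(\Sigma)$ be the sum of the squares of the genera of the components of $\Sigma$, and put $\kappa(D)=\kappa(\Sigma(D))$. Compression along an essential curve lowers $\kappa$. Let $\Sigma^+$ be the union of the non-spherical components of $\Sigma$.

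Suppose $D$ is drawn on $\Sigma$. Then $\Sigma(D)$ arises from $\Sigma$ by compressing and discarding components, so $\kappa(D)\le\kappa(\Sigma)$. Say that $D$ *fills* if it meets every essential curve.

- If $D$ does not fill, it lies on a compression of $\Sigma$ along an essential curve. Hence $\kappa(D)<\kappa(\Sigma)$.
- If $D$ fills, every boundary curve of its neighbourhood bounds a disc. Hence $D=D_+\sqcup D_0$, where $D_+$ cuts $\Sigma^+$ into discs, and $D_0$ lies in these discs and on the spheres. Thus $\Sigma^+=\Sigma(D_+)$ and $\kappa(D)=\kappa(\Sigma)$. The decomposition is intrinsic, since $D_0$ is the union of the classical connected pieces of $D$.

A *class* on $\Sigma$ is a homotopy class of finite unordered systems of loops, oriented in case (H). Two diagrams in one class are related by isotopy, Reidemeister moves and switches on $\Sigma$. A class *fills* if all its diagrams fill.

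A *reduced triple* $(\Theta,\gamma,m)$ consists of a surface $\Theta$ without spheres, a filling class $\gamma$ without contractible loops, and an integer $m\ge0$. It represents the flat link of $X\sqcup O^m$, for $X\in\gamma$.

Give every non-spherical component a metric of constant curvature.

**Lemma 1.** *For a reduced triple, the stabilizer of $\gamma$ in the mapping class group of $\Theta$ is finite.*

*Proof.* This is standard. A geodesic representative of $\gamma$ cuts $\Theta$ into polygons. So a bound on the intersection number of an essential curve with $\gamma$ bounds its geodesic length. Every isotopy class of essential curves therefore has a finite orbit under the stabilizer. A subgroup of finite index then fixes each curve of a finite filling system. That subgroup is finite by the Alexander method [3, §2.3]. ∎

**Lemma 2.** *Let $D_1,D_2$ lie in the same class on $\Sigma$, and let $D_i$ miss an essential curve $\alpha_i$. Then $D_i$ is homotopic in $\Sigma\setminus\alpha_i$ to a diagram $E_i$, where $E_1$ and $E_2$ are the same abstract diagram and represent isotopic links in $\Sigma\times\mathbb R$.*

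*Proof.* Move each pair $(D_i,\alpha_i)$ by an ambient isotopy so that $\alpha_i$ is geodesic. On components of $\Sigma$ containing neither curve, take $E_1=E_2$. Let $T$ be a component containing at least one of them.

Suppose $T$ is hyperbolic. Let $\Gamma$ be the union of the geodesics homotopic to the noncontractible loops on $T$. Call a component of $\Gamma$ *isolated* if it is an embedded circle.

If $\alpha_i\subset T$, the pieces of $T$ cut along $\alpha_i$ are $\pi_1$-injective and have geodesic boundary. So each loop of $D_i$ can be homotoped, missing $\alpha_i$, to a point, to its geodesic, or into a collar of $\alpha_i$. In particular, $\alpha_i$ is disjoint from $\Gamma$ or is an isolated component of it.

We can therefore take $E_i\cap T$ to be the disjoint union of:

- one fixed diagram, the same for both $i$, very close to the non-isolated part of $\Gamma$;
- for each loop homotopic to a nonzero power of an isolated geodesic $\beta$, a fixed annular diagram, placed in its own thin annulus parallel to and near $\beta$;
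- a small circle for each contractible loop.

The diagrams $E_1,E_2$ differ only in the positions of the parallel annuli and of the small circles. These positions do not affect the abstract diagram. They can be changed by an isotopy in $T\times\mathbb R$, after putting the pieces at different heights.

If $T$ is a torus, all noncontractible loops on it are powers of one simple curve. The same argument applies, with only annuli and small circles. ∎

## 3. The integration theorem

Let $W$ be a rational vector space. A *derivative* is a function $f(D,c)\in W$ of an abstract diagram with a marked crossing, satisfying the following conditions.

- **(i)** $f(D^c,c)=-f(D,c)$.
- **(ii)** $f$ is unchanged by the rigid vertex moves, with $c$ as the vertex. These are the Reidemeister moves away from $c$, passing a strand over or under $c$, and commuting $c$ with an adjacent crossing in a two-strand twist.
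- **(iii)** $f(D,c)=0$ if $c$ is the crossing of a kink.
- **(iv)** $f(D,c)+f(D^c,d)=f(D,d)+f(D^d,c)$ for $c\ne d$.

A *primitive* on a class on $\Sigma$ is an isotopy invariant $p$ of the links in $\Sigma\times\mathbb R$ in that class, such that $p(D)-p(D^c)=f(D,c)$. Two primitives on one class differ by a constant.

**Lemma 3.** *A derivative has a primitive on every class on every surface.*

*Proof.* We use the general position argument of Lin [16] and Kalfagianni [9]. Let $\mathcal M$ be the space of smooth maps from $r$ circles to $\Sigma\times\mathbb R$. A generic path in $\mathcal M$ consists of embeddings, apart from finitely many passages through one transverse double point.

Draw such a passage as $D\to D^c$ and give it the value $f(D,c)$. The moves in (ii) generate isotopy of singular links [12], so this value is well defined. By (i), it changes sign when the path is reversed.

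A generic homotopy of paths meets only two further strata: maps with two double points, and maps with one non-immersed point, where a kink shrinks away. The sums of the values around these strata vanish by (iv) and (iii). Summation therefore defines a homomorphism from the fundamental group of each component of $\mathcal M$ to $W$.

We show that this homomorphism is zero. Choose a base link whose components lie in disjoint height intervals, the contractible ones being small round circles. The fundamental group is a product, with one factor for each link component. Each factor has a subgroup of finite index generated by isotopies within the corresponding height interval:

- For a contractible loop on an aspherical component $T$, the factor is $\pi_1T$. Drag the small circle around $T$.
- For a noncontractible loop on a torus, the factor is $\mathbb Z^2$. Use translations.
- For a noncontractible loop on a hyperbolic component, the factor is its infinite cyclic centralizer. Rotation of the parameter generates a subgroup of finite index.
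- On a sphere, the factor is $\pi_2S^2=\mathbb Z$. Sweep a small circle through the latitudes from one pole to the other. Then bring it back as a small round circle, turning it over on the way.

Isotopies have sum zero, and $W$ is torsion-free. So the homomorphism vanishes, and a primitive exists on parametrized links. Average it over permutations of the circles and, in case (K), over reversals of their orientations. ∎

**Theorem 4.**

(a) *For every derivative $f$ there is a virtual link invariant $u$ with $u(D)-u(D^c)=f(D,c)$.*

(b) *Every flat link is represented by exactly one reduced triple, up to homeomorphism.*

Part (b) is essentially known; see [4] and its references. We include it because it follows from the same proof.

*Proof.* **Step 1: filling classes.** Let $(\Theta,\gamma,m)$ be a reduced triple. The function $f_m(X,c)=f(X\sqcup O^m,c)$ is a derivative. Choose a primitive of it on $\gamma$, and average over the finite group of Lemma 1. Do this for one triple of each homeomorphism type, and transport the result to the others. This gives primitives $p_{\Theta,\gamma,m}$ that are preserved by all homeomorphisms of triples.

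Now take a filling class on any surface $\Sigma$. Suppose it has $m$ contractible loops, and let $\gamma$ be the class of its other loops. Then $(\Sigma^+,\gamma,m)$ is reduced. Let $p_\Sigma$ be the primitive of $f$ on the given class such that
$$p_\Sigma(X\text{ with }m\text{ small circles added})=p_{\Sigma^+,\gamma,m}(X)\qquad(X\in\gamma).\tag{4}$$
As functions of $X$, both sides are primitives of $f_m$. So (4) holds for all $X$ once it holds for one.

We now define $u$ on diagrams with $\kappa(D)\le k$, by induction on $k$, so that $u$ is a primitive on every class on every surface with $\kappa\le k$. For $k=-1$ there is nothing to do. Assume this has been done for $k-1$.

**Step 2: non-filling classes.** Let $\kappa(\Sigma)=k$, and let $p$ be a primitive on a non-filling class. The difference $p-u$ is defined on the non-filling diagrams of this class. It is unchanged by a homotopy that misses an essential curve $\alpha$, because $u$ is a primitive on the compression of $\Sigma$ along $\alpha$.

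By Lemma 2, $p-u$ takes the same value on all non-filling diagrams of the class. Let $p_\Sigma$ be the primitive for which this value is zero.

Thus $p_\Sigma$ is defined on all diagrams on $\Sigma$, and equals $u$ wherever $u$ is already defined.

**Step 3: independence of the drawing.** Let $\kappa(D)=k$, and draw $D$ on two surfaces $\Sigma_1,\Sigma_2$ with $\kappa=k$. We claim that $p_{\Sigma_1}(D)=p_{\Sigma_2}(D)$.

Both drawings fill. Write $D=D_+\sqcup D_0$ as in Section 2, and identify both $\Sigma_i^+$ with $\Theta=\Sigma(D_+)$. By an isotopy of links, put the connected pieces of $D_0$ in small disjoint discs.

Let $X$ be any diagram in the class of $D_+$ on $\Theta$, and let $Y$ be obtained from $D_0$ by switches. Draw $X\sqcup Y$ on $\Sigma_i$, with the pieces of $Y$ in small discs missing $X$, on the same components as before. The difference
$$p_{\Sigma_1}(X\sqcup Y)-p_{\Sigma_2}(X\sqcup Y)$$
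is independent of $X$ and $Y$. Indeed, isotopy changes neither term, and a switch changes both by the same value of $f$.

If the class of $D_+$ does not fill, choose $X$ and the small discs to miss an essential curve. Both terms then equal $u(X\sqcup Y)$.

If it fills, choose $Y$ to represent an unlink, and choose $X$ with its contractible loops drawn as small circles. The two terms then agree by (4). This proves the claim.

Set $u(D)=p_\Sigma(D)$ for any drawing of $D$ with $\kappa(\Sigma)=k$. This completes the induction. Every Reidemeister move and every switch takes place on some surface, so (a) follows.

**Step 4: proof of (b).** Choose a diagram $D$ of the flat link with least $\kappa(D)$. Its class on $\Sigma(D)$ fills, and gives a reduced triple as in Step 1.

For uniqueness, run the construction with $f=0$ and $W=\mathbb Q$. Choose the $p_{\Theta,\gamma,m}$ to be different constants for different homeomorphism types. The resulting $u$ is a flat link invariant that separates these types. ∎

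By (b), flat links form the free commutative monoid on $O$ and the prime flat links. The primes correspond to the triples with $\Theta$ nonempty and connected and $m=0$.

## 4. Linear independence

Embed $\Lambda$ in $\mathbb Q[t][[z]]$ by
$$a=\tfrac12zt+\sqrt{1+\tfrac14z^2t^2}.$$
This substitution satisfies $a-a^{-1}=zt$ and $a\equiv1\pmod z$. It is injective, because the field generated by $z$ and this series contains $t$ and so has transcendence degree two.

Let $W=\mathbb Q[t][x_F:F\text{ prime}]$. If the flat link of $D$ is $O^m\sqcup F_1\sqcup\dots\sqcup F_r$, put
$$[D]=\delta^m x_{F_1}\cdots x_{F_r}\in W.$$

**Proposition 5.** *There is a function $V$ from diagrams to $W[[z]]$ that satisfies (1)–(3), with $V(D)\equiv[D]\pmod z$.*

*Proof.* The function $a^{w(D)}[D]$ satisfies (1) exactly, and (2) and (3) modulo $z$. Suppose $V$ satisfies (1) exactly, and (2) and (3) modulo $z^n$, where $n\ge1$. We correct it by a multiple of $z^n$ so that the same holds for $n+1$.

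Extend $V$ linearly, and put
$$R_cD=D-D^c-z\,s_cD,\qquad V(R_cD)=z^nf(D,c)+O(z^{n+1}).$$
We check that $f$ is a derivative.

(i) We have $s_c(D^c)=-s_cD$, so $R_c(D^c)=-R_cD$.

(ii) A rigid vertex move preserves the virtual link type of each diagram in $R_cD$. It changes all their values of $w$ by the same integer $j$, which is zero except for a first Reidemeister move. (For the twist move, one smoothing has a kink of the same sign before and after.) So $V(R_cD)$ is multiplied by $a^j\equiv1\pmod z$.

(iii) If $D$ is $D'$ with a positive kink $c$, then in both cases
$$V(R_cD)=z\big(\delta V(D')-V(D'\sqcup O)\big)=O(z^{n+1}).$$
Negative kinks follow from (i).

(iv) Operations at different crossings commute. Hence
$$V(R_cD)-V(R_c(D^d))=V(R_dR_cD)+zV(R_c\,s_dD).$$
The last term is $O(z^{n+1})$, and $R_dR_cD$ is symmetric in $c$ and $d$. So $f(D,c)-f(D^d,c)=f(D,d)-f(D^c,d)$.

Theorem 4 gives a virtual link invariant $u$ with derivative $f$. The function $V'=V-z^na^wu$ satisfies (1) exactly, (2) modulo $z^{n+1}$, and (3) modulo $z^n$. Write
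$$V'(D\sqcup O)-\delta V'(D)=z^n\lambda(D)+O(z^{n+1}).$$
As a function of $D$, the left side satisfies (1) exactly and (2) modulo $z^{n+1}$. So $\lambda$ is invariant under Reidemeister moves and switches, and is a function of flat links.

Define $\psi$ on flat links as follows. Put $\psi(G)=0$ if $G$ has no summand $O$, and put
$$\psi(G\sqcup O)=\delta\psi(G)+\lambda(G).$$
This is well defined because the monoid of flat links is free. Then $V'-z^na^w\psi$ satisfies (1) exactly, and both (2) and (3) modulo $z^{n+1}$. The successive corrections converge $z$-adically. ∎

In case (H), the first step of this recursion on knots is Henrich's invariant. For $n=1$ one finds $f(D,c)=-\frac12\big(\mathbf S(D)-\mathbf S(D^c)\big)$.

The function $V$ induces a $\Lambda$-linear map $\mathrm{Sk}\to W[[z]]$. Modulo $z$, it sends each monomial in the $M_F$ to the same monomial in the $x_F$. Suppose the former monomials satisfied a nontrivial linear relation over $\Lambda$. Applying $V$ and taking the lowest power of $z$ in the coefficients would give a nontrivial relation over $\mathbb Q[t]$ among the latter. Hence **the map in Theorem A is injective.**

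## 5. Spanning

To obtain polynomials rather than power series, we need a reduction that terminates. For diagrams on a surface $\Sigma$, write $D\rightsquigarrow D'$, and call $D'$ a *descendant* of $D$, if it is reached by finitely many steps of two kinds:

- switching a crossing;
- passing to a diagram of an isotopic link in $\Sigma\times\mathbb R$ with no more crossings.

The next lemma adapts the curve shortening arguments of Hass and Scott [6] and de Graaf and Schrijver [2]. We give a full proof, since parallel and non-primitive loops must be allowed.

**Lemma 6.** *For each class $\gamma$ on $\Sigma$ there is a link $L_\gamma\subset\Sigma\times\mathbb R$ such that every $D\in\gamma$ has a descendant representing $L_\gamma$. The contractible components of $L_\gamma$ are split unknots. If $\gamma$ does not fill, every $D\in\gamma$ also has a non-filling descendant.*

*Proof.* We may work on one component of $\Sigma$ at a time. On a sphere, switch crossings to get an unlink. So assume $\Sigma$ is connected, and flat or hyperbolic. Choose $r>0$ such that discs of radius at most $3r$ are embedded and convex.

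**Step 1: straightening.** Let $B$ be such a disc, with boundary transverse to the diagram and missing its crossings. Switch crossings in $B$ so that the arcs and closed curves in $B$ lie in separate layers, each of them descending. This tangle is isotopic, relative to its boundary, to layered geodesic chords together with small disjoint circles.

Two chords cross at most once. They cross only if their endpoints alternate, and then the original arcs crossed too. So, after an arbitrarily small perturbation to general position, this *straightening in $B$* produces a descendant.

**Step 2: approaching geodesics.** Call a crossingless contractible component *free*. Replace $D$ by a descendant with the largest possible number of free components. Set these aside; they can be restored as small circles at any stage. No descendant of the remaining diagram has a component inside a disc of radius $2r$, since straightening would make that component free.

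Choose descendants $D_i$ whose lengths tend to the infimum of the lengths of all descendants. Parametrize their components with constant speed. By the Arzelà–Ascoli theorem we may assume that they converge uniformly to a system of loops $C$. By the preceding paragraph, each loop of $C$ has length at least $r$.

Suppose a subarc of $C$ of length less than $r$ is longer, by $\eta>0$, than the distance between its endpoints. Length is lower semicontinuous. So for large $i$ the corresponding subarc of $D_i$ has excess length at least $\eta/2$, and it lies in a disc of radius $2r$. Straightening in a slightly larger disc shortens $D_i$ by at least $\eta/4$. For large $i$ this contradicts the choice of the $D_i$.

Thus $C$ consists of closed geodesics, monotonically parametrized. If $\gamma$ does not fill, their union misses an essential curve, by the description in the proof of Lemma 2. So does $D_i$ for large $i$. This proves the last assertion.

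**Step 3: fixing the link type.** Fix an order and orientations for the noncontractible loops of $\gamma$. For each primitive geodesic $\beta$ underlying a loop of $C$, choose a small disc $B_\beta$, centred on $\beta$, that meets the union of these geodesics in a single diameter. Take the discs disjoint, and let $\tau_\beta$ be the perpendicular diameter. In the hyperbolic case the geodesics depend only on $\gamma$, and we make these choices once for $\gamma$.

Take $i$ large and straighten $D_i$ in each $B_\beta$, adjusting the radii slightly for transversality. Consider a component homotopic to $\beta^j$, with $\beta$ oriented so that $j\ge1$. It was uniformly close to a monotone parametrization of $\beta^j$. So in $B_\beta$ it now consists of $j$ chords close to $\beta$, and possibly some very short chords near $\partial B_\beta$.

It therefore meets $\tau_\beta$ exactly $j$ times. These points cut it into $j$ arcs. Each arc runs from one end to the other of a thin rectangle
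$$Q=[0,\operatorname{length}\beta]\times[-\epsilon,\epsilon],$$
immersed along $\beta$ by normal coordinates. Only the two ends of $Q$ map to $\tau_\beta$.

Switch crossings so that the components are layered in the fixed order, and each is descending from its leftmost point on $\tau_\beta$. Such a component is obtained by lifting its curve with strictly decreasing height, and closing it with a vertical segment over this base point.

Take two such curves for the same loop of $\gamma$. Parametrize both by $[0,1]$, starting at their base points, so that they cross $\tau_\beta$ at the times $0,1/j,\dots,1$. Interpolate linearly in $Q$, arc by arc. Every intermediate curve meets $\tau_\beta$ only at those times, and its base point stays strictly to the left of the other $j-1$ intersection points. Hence no intermediate curve passes through its own base point at a time in $(0,1)$. The descending lifts are therefore embedded, and form an isotopy.

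So the knot type of each component depends only on its loop in $\gamma$. This also holds on a flat torus, where different choices of $\beta$ and $\tau_\beta$ for one loop differ by a translation. A layered link is determined by the ordered knot types of its components. Restoring the free components gives $L_\gamma$. ∎

**Completion of the proof of Theorem A.** For each flat link $G$, fix a reduced triple $(\Theta,\gamma,m)$, and let $L_G$ be the virtual link $L_\gamma\sqcup O^m$. We claim that every diagram $D$ of $G$ can be turned into a diagram of $L_G$ by steps $\rightsquigarrow$, on varying surfaces.

Use induction on $\kappa(D)$, and draw $D$ on $\Sigma(D)$. If its class does not fill, Lemma 6 gives a descendant with smaller $\kappa$. If it fills, Lemma 6 lets us replace the contractible components by small circles. By Theorem 4(b), there are $m$ of them, and a homeomorphism carries the remaining diagram into the class $\gamma$ on $\Theta$. Apply Lemma 6 there. This proves the claim.

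Let $\mathrm{Sk}_n$ be the span of the diagrams with at most $n$ crossings, with $\mathrm{Sk}_{-1}=0$. By (1) and (2), a step $\rightsquigarrow$ changes such a diagram only by a power of $a$, modulo $\mathrm{Sk}_{n-1}$. So if $D$ and $D'$ represent the same flat link and both have at most $n$ crossings, the claim gives
$$D\equiv a^jD'\pmod{\mathrm{Sk}_{n-1}}\quad\text{for some }j.\tag{5}$$

Let $D$ have $n$ crossings and flat link $O^m\sqcup F_1\sqcup\dots\sqcup F_r$. Deleting components of $D$ gives diagrams of the $F_i$ with disjoint sets of crossings. So $O^m\sqcup M_{F_1}\sqcup\dots\sqcup M_{F_r}$ has at most $n$ crossings. By (5),
$$D\equiv a^j\delta^mM_{F_1}\cdots M_{F_r}\pmod{\mathrm{Sk}_{n-1}}.$$
Induction on $n$ proves surjectivity. ∎

**Proof of the Corollary.** If $D$ is nonempty, so is every diagram in the reduction above. Hence the constant term $H_0(D)$ of $H(D)$ is divisible by $\delta$ in $\Lambda$.

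In case (H), put $P=a^{-\operatorname{wr}(D)}H_0(D)/\delta$, where $\operatorname{wr}$ is the total writhe. Since $\operatorname{wr}-w$ is a virtual link invariant, so is $P$. Relation (2) becomes the stated skein relation, which determines $P$ on classical links. In case (K), take $a^{-w(D)}H_0(D)/\delta$. ∎

**Examples.** In case (H), let $x$ be the variable given by the positive one-crossing virtual Hopf link. The negative one has $H=x-z\delta$. The positive two-crossing virtual trefoil has $H=\delta+zx$. Since $x$ is a free variable, no sequence of skein relations and Reidemeister moves reduces the virtual Hopf link to a scalar. This answers a question raised in [19, §3].

Setting $a=1$ and $z=0$, with $t$ kept as a variable, sends $H(D)$ to $[D]$. So $H$ determines the flat link. In particular it detects Kishino's knot, which is flatly nontrivial (see [7]) and is not detected by the polynomials of [19].

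## 6. Proof of Theorem B

Here we use Henrich's gluing, at a whole set of crossings. We combine it with the inversion formula for subdiagrams from [5]. Making crossings virtual according to a homological test is an idea used by Manturov [17]. His projection to classical knots passes through a minimal genus representative; ours is linear and commutes with crossing changes.

Let $D$ be an oriented diagram on $\Sigma$, and let $I$ be a set of its crossings. Form a graph $G_I$ from the parametrizing circles by gluing the two preimages of each crossing in $I$. Call $I$ *null* if the mod 2 intersection form vanishes on the image of
$$H_1(G_I;\mathbb Z/2)\to H_1(\Sigma;\mathbb Z/2).$$
For a knot, this says that the based matrix of [7, 22], restricted to $I$ and the base element, is zero mod 2.

Nullity depends only on the abstract diagram and is unaffected by switches. Subsets of null sets are null. The set of all crossings is null exactly when $D$ is classical.

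Let $D_J$ be the diagram in which all crossings outside $J$ are made virtual. In the free abelian group on abstract diagrams, put
$$\langle D,I\rangle=\sum_{J\subset I}(-1)^{|I\setminus J|}D_J,\qquad \Pi(D)=\sum_{I\text{ null}}\langle D,I\rangle .$$
The sum of $\langle D,I\rangle$ over all $I$ is $D$. So $\Pi(D)=D$ if $D$ is classical. Otherwise $\Pi(D)$ is a combination of diagrams with fewer crossings. Hence the iterates $\Pi^k(D)$ stabilize at a combination of classical diagrams.

Let $\rho(D)$ be the corresponding combination of classical links. Then $\rho\Pi=\rho$, and $\rho$ sends each classical diagram to its own link.

**Invariance.** Let $D,D'$ differ by a Reidemeister move in a disc $\Delta\subset\Sigma$, where $D'$ has at least as many crossings as $D$. We prove $\rho(D)=\rho(D')$ by induction on the number of crossings of $D'$.

If $D'$ is classical, the move can be made on $\Sigma(D')$, a union of spheres. Both diagrams then represent the same classical link. So assume $D'$ is not classical.

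Write a set of crossings as $I\cup U$, with $I$ outside $\Delta$ and $U$ inside. The set $U$ partitions the strands in $\Delta$ into the groups that it joins together. Collapsing $\Delta$ to a point shows that the image of $H_1(G_{I\cup U})$ depends only on $I$ and this partition, and is the same for $D$ and $D'$.

Call $U$ *connecting* if it joins all the strands. For the first move every $U$ is connecting. For the second move, only the empty set is non-connecting. For the third, the non-connecting sets are the empty set and the singletons. In every case the non-connecting sets of $D$ and $D'$ correspond, and satisfy $\langle D,I\cup U\rangle=\langle D',I\cup U\rangle$.

Fix $I$, and let $C,C'$ be the sets of all crossings of $D,D'$ in $\Delta$. If $I\cup C'$ is not null, only non-connecting sets $U$ contribute, and their contributions to $\Pi(D')-\Pi(D)$ cancel. If $I\cup C'$ is null, every $I\cup U$ is null in both diagrams. The contribution is then
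$$\sum_{J\subset I}(-1)^{|I\setminus J|}\big(D'_{J\cup C'}-D_{J\cup C}\big).$$
Each pair in this sum differs by the same Reidemeister move. It has fewer crossings than $D'$, because the set of all crossings of $D'$ is not null. By induction $\rho$ kills the sum. Thus $\rho(D')=\rho\Pi(D')=\rho\Pi(D)=\rho(D)$.

**Degree.** Let $X$ be the alternating sum of the resolutions of a singular diagram with set of double points $N$. All the resolutions have the same null sets. The alternating sum $X_J$ is zero unless $J\supset N$. If $J\supset N$, it is again the alternating sum of a singular diagram with double points $N$.

Iterating, $\rho(X)$ is an integer combination of alternating sums of classical singular links, each with $|N|$ double points. So if $v$ is a classical Vassiliev invariant of degree at most $n$, then $v\circ\rho$ is an extension of $v$ of degree at most $n$. ∎
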